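\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The adiabatic limit of Chern--Simons vortex dynamics\\ and the failure of the Collie--Tong conjecture}
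\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collie and Tong conjectured that slow vortices in the self-dual Maxwell--Chern--Simons--Higgs model, with small Chern--Simons constant $\kappa$, follow Ricci magnetic geodesics in the vortex moduli space $M_n$. This paper derives the slow dynamics rigorously from the field equations and shows that the conjecture is false. For any number of vortices, on the plane or on a closed surface, it is proved that solutions whose speed and Chern--Simons constant are at most $\eps$, and whose other modes are initially unexcited, follow the magnetic geodesics of an explicit smooth two-form $\beta$ with error at most $C\eps^2e^{C\eps|t|}$. The constant $C$ is uniform over $M_n$, so collisions and arbitrarily large separations are covered. On the plane $\beta=\omega-\frac12\Lie_\sE\omega$, where $\omega$ is the K\"ahler form and $\sE$ dilates the vortex positions. The resulting flow is the one proposed by Kim and Lee with one of its two terms doubled, a change which removes its singularity on the coincidence set. The Collie--Tong conjecture would therefore make $M_n$ a gradient K\"ahler--Ricci soliton. It is proved that, for every $n\geq2$, $\beta$ is not a constant multiple of the Ricci form. For two vortices, the ratio of the two forms grows linearly with separation.
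\end{abstract}

\section{Introduction}

A closed two-form $\beta$ on a Riemannian manifold $(M,\gamma)$ acts as a magnetic field. A particle of charge $\kappa$ moves along a \emph{magnetic geodesic}, that is, a solution $\alpha(t)$ of
\begin{equation}\label{mg}
\nabla_{d/dt}\,\dot\alpha=\kappa\,\sharp\,\iota_{\dot\alpha}\beta ,
\end{equation}
where $\nabla$ is the Levi-Civita connection and $\sharp$ raises an index. When $M$ is K\"ahler and the magnetic field is a constant multiple of the Ricci form $\rho$, one speaks of \emph{Ricci magnetic geodesic} (RMG) motion.

Our manifold is the moduli space $M_n$ of $n$-vortex solutions of the critically coupled abelian Higgs model, with its $L^2$ metric. Manton's principle \cite{Man} says that slow vortices follow geodesics of $M_n$. This was proved by Stuart \cite{Stu} for two vortices on the plane, and by Palvelev \cite{Pal} for any number; see \cite{GJ} for recent extensions. Lee, Lee and Min \cite{LLM} found a way of adding a Chern--Simons term, with coefficient $\kappa$, that preserves self-duality. For small $\kappa$ this term should produce a magnetic field on $M_n$, and the problem is to say which one.

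Two answers have been influential. Kim and Lee \cite{KL} substituted a slowly varying vortex into the action, and obtained a magnetic potential $\cA_1+\cA_2$ built from the local expansion of the Higgs field at its zeros. Collie and Tong \cite{CT} generated the Chern--Simons term from heavy fermions, and concluded that the motion is RMG. Their proposal led to the study of RMG flow in \cite{KS,AS}. Alqahtani and Speight \cite{AS} discovered that the two answers disagree, because the Kim--Lee field is singular where vortices coincide. They asked whether the Collie--Tong conjecture can be proved, or else some other magnetic geodesic flow derived rigorously. Since then, Flood and Speight \cite{FS} have constructed the static solutions for small $\kappa$ on closed surfaces, and Garc\'{\i}a Lara \cite[Ch.~5]{GL} has re-examined the two proposals by means of a further formal localization calculation. Strilka \cite{Str} has studied the pure Chern--Simons model formally and numerically. Demoulini and Stuart \cite{DS} proved an adiabatic theorem for a Chern--Simons--Schr\"odinger model, where the limiting motion is of first order. To our knowledge, no magnetic geodesic flow has been derived from the field equations of the Lee--Lee--Min model.

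This paper answers both parts of the question of Alqahtani and Speight. Given a vortex with Higgs field $\varphi$ and magnetic field $B$, let $f$ solve $(\Delta+|\varphi|^2)f=B$, where $\Delta=d^*d$. For tangent vectors $X=(a,\psi)$ and $X'=(a',\psi')$ to $M_n$, represented by zero modes, put
\begin{equation}\label{betaintro}
\beta(X,X')=\int a\wedge a'-2\int f\,\im(\bar\psi\psi').
\end{equation}
We prove in Theorem \ref{main} that slow solutions follow (\ref{mg}) for this $\beta$. If the speed and $|\kappa|$ are at most $\eps$, the error in position is $O(\eps^2)$ on the natural time scale $1/\eps$, and remains small for times of order $\eps^{-1}\log(1/\eps)$. Smallness is assumed only in the energy norm, and the constants do not depend on where in $M_n$ the motion takes place. As in \cite{Stu}, the field is split into a vortex and a remainder. The remainder is then controlled by subtracting the energy of the motion along $M_n$ from the conserved total energy, an idea familiar from mechanical systems with a strong constraining force \cite{RU}. To make this work we construct corrected momenta which obey the Lorentz force law up to an error quadratic in the remainder.

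On the plane we show that
\begin{equation}\label{scaleintro}
\beta=\omega-\tfrac12\Lie_\sE\,\omega ,
\end{equation}
where $\omega$ is the K\"ahler form and $\sE$ generates dilations of the vortex positions (Theorem \ref{scaling}). It follows that the correct potential is $\cA_1+2\cA_2$. We then prove that $\beta$ is not a constant multiple of $\rho$ for any $n\geq2$ (Theorem \ref{notricci}). For two vortices a distance $2\sigma$ apart, $\beta/\rho\sim-\pi\sigma$ as $\sigma\to\infty$. Thus the Collie--Tong conjecture fails however the charge is normalized, and it fails for an open dense set of initial data.

Section \ref{sec:moduli} establishes uniform estimates on $M_n$. Section \ref{sec:dynamics} contains the adiabatic theorem. Section \ref{sec:field} computes $\beta$ and compares it with the two earlier proposals, and section \ref{sec:conc} lists some remaining problems. Global existence for the field equations is proved in an appendix.

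\section{The vortex moduli space}\label{sec:moduli}

Fix $n\geq1$. Let $\Sigma$ be either the Euclidean plane or a closed connected oriented Riemannian surface of area greater than $4\pi n$. In sections \ref{sec:moduli} and \ref{sec:dynamics} the constants $C$, and those implied by $O(\cdot)$, depend only on $\Sigma$ and $n$. We write $\ip{\cdot}{\cdot}$ for the real $L^2$ product and $\|\cdot\|$ for its norm.

\subsection{Vortices and their zero modes}

A configuration $u=(A,\phi)$ consists of a unitary connection $D=d-iA$ on a hermitian line bundle, of degree $n$ if $\Sigma$ is closed, and a section $\phi$. Its magnetic field is $B_u=*dA$. A variation of $u$ is written $X=(a,\psi)$ or $X=(X_A,X_\phi)$, and $JX=(*a,i\psi)$. In an oriented orthonormal frame, with $\mathsf a=a_1+ia_2$, the Bogomol'nyi map and its derivative are
\begin{align*}
\cB(u)&=\bigl(B_u+\tfrac12(|\phi|^2-1),\ (D_1+iD_2)\phi\bigr),\\
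T_uX&=\bigl(*da+\re(\bar\phi\psi),\ (D_1+iD_2)\psi-i\mathsf a\phi\bigr).
\end{align*}
The second entries are the components of bundle-valued $(0,1)$-forms. Infinitesimal gauge transformations are given by $G_u\chi=(d\chi,i\chi\phi)$, so that
\[
G_u^*X=d^*a+\im(\bar\phi\psi),\qquad \Lambda_u:=G_u^*G_u=\Delta+|\phi|^2 .
\]
The operator $L_u=(T_u,G_u^*)$ is affine in $u$:
\begin{equation}\label{affine}
L_{u+w}X=L_uX+Q(w,X),
\end{equation}
where $Q$ is a fixed pointwise bilinear map.

Choose a smooth $n$-vortex $\Psi_*$, and put $\cC=\Psi_*+H^1$ and $\cV=\cB^{-1}(0)\subset\cC$. The moduli space $M_n$ is the quotient of $\cV$ by the gauge transformations in $1+H^2$. We denote elements of $\cV$ by $\Psi$ and their Higgs fields by $\varphi$. The symbols $B,T,G,\Lambda,L$ without subscript refer to the vortex under discussion. The following facts are standard \cite{JT,Bra,Sam,Stu,Pal}.
\begin{enumerate}
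\item[(i)] Each $\Psi\in\cV$ is gauge equivalent to a smooth vortex. It satisfies $|\varphi|\leq1$ and $\int B=2\pi n$.
\item[(ii)] The zeros of $\varphi$ identify $M_n$ with the $n$th symmetric product of $\Sigma$. Representatives can locally be chosen to depend smoothly on the point of $M_n$, and the tangent space is identified with the space of zero modes $\cH_\Psi=\ker L$, of real dimension $2n$. The $L^2$ product on $\cH_\Psi$ is a K\"ahler metric $\gamma$, with complex structure $J$ and K\"ahler form $\omega=\gamma(J\cdot,\cdot)$.
\item[(iii)] On the plane, $B$, $D\varphi$ and their covariant derivatives are $O(e^{-c|x|})$ for every $c<1$. Zero modes, and derivatives of the local representatives with respect to the moduli, also decay exponentially. These bounds are locally uniform on $M_n$.
\end{enumerate}

Let $\|\cdot\|_l$ be the $H^l$ norm defined with the connection of $\Psi$. By Kato's inequality, the embeddings $H^1\subset L^p$ ($2\leq p<\infty$) and $H^2\subset L^\infty$ have constants independent of $\Psi$. The same is then true of the pointwise products
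\begin{equation}\label{products}
H^1\times H^1\to L^2,\qquad H^1\times L^2\to H^{-1},\qquad H^2\times H^l\to H^l\quad(l=0,1),
\end{equation}
which we use without further comment.

\begin{lemma}\label{gap}
For every $\Psi\in\cV$, the operators $LL^*:H^2\to L^2$, $\Lambda:H^2\to L^2$ and $\Lambda:H^1\to H^{-1}$ have inverses of norm at most $C$. Moreover $\|X\|_1\leq C\|X\|$ for all $X\in\cH_\Psi$.
\end{lemma}

\begin{proof}
Write $T=(T_1,T_2)$. Gauge invariance gives $TG=0$. Also $T_1^*=-JG$ and $T_2J=iT_2$. Hence
\[
LL^*=\Lambda\oplus T_2T_2^*\oplus\Lambda .
\]
The one-form component of $T_2^*\varsigma$ is $\mathsf a=i\bar\varphi\varsigma$, so $T_2^*$ is injective, as is $G$. If $\Sigma$ is closed, the lemma follows from ellipticity and the compactness of $M_n$.

On the plane,
\[
T_2T_2^*=D^*D+B+|\varphi|^2=D^*D+\tfrac12(1+|\varphi|^2)\geq D^*D+\tfrac12 .
\]
Next let $V$ be any function with $0\leq V\leq1$ and $\int(1-V)\leq4\pi n$, for example $|\varphi|^2$. The set $\{V<\frac12\}$ has area at most $8\pi n$. By H\"older's inequality and $\|\chi\|_{L^4}^2\leq C\|\chi\|\,\|d\chi\|$, we have $\|\chi\|^2\leq2\int V\chi^2+C\|\chi\|\,\|d\chi\|$, and so
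\begin{equation}\label{coercive}
\|\chi\|_1^2\leq C\int\bigl(|d\chi|^2+V\chi^2\bigr).
\end{equation}
Thus each block of $LL^*$ is uniformly coercive on $H^1$. The $H^2$ bounds follow from $\|DD\varsigma\|\leq C(\|D^*D\varsigma\|+\|\varsigma\|_1)$, which is obtained by integration by parts and uses only $|B|\leq\frac12$.

Finally, with $z=x_1+ix_2$, the equation $LX=0$ reads
\begin{equation}\label{zeromode}
2\partial_z\mathsf a=-i\bar\varphi\psi,\qquad 2D_{\bar z}\psi=i\mathsf a\varphi .
\end{equation}
Since $\|\nabla\mathsf a\|=\|2\partial_z\mathsf a\|$ and $\|D\psi\|^2=\|2D_{\bar z}\psi\|^2+\int B|\psi|^2$, the last assertion follows.
\end{proof}

Set $L^+=L^*(LL^*)^{-1}$. The $L^2$ orthogonal projection onto $\cH_\Psi$ is $\Pi=1-L^+L$, and $\ker T=\cH_\Psi\oplus G(H^2)$. Orthogonality always refers to the $L^2$ product. The next lemma gives $\cV$ a tubular neighbourhood of uniform width.

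\begin{lemma}\label{tube}
There are $r_0,r_1>0$, depending only on $\Sigma$ and $n$, with the following property. If $\Psi_1\in\cV$ and $\|u-\Psi_1\|_1<r_0$, there is exactly one $\Psi\in\cV$ with $\|\Psi-\Psi_1\|_1<r_1$ and $u-\Psi\perp\ker T_\Psi$. It depends smoothly on $u$, and $\|\Psi-\Psi_1\|_1\leq C\|u-\Psi_1\|_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{gap}, $TT^*$ is invertible. Hence $w\in H^1$ is orthogonal to $\ker T$ if and only if $w=T^*\varsigma$ with $\varsigma\in H^2$, and then $\|\varsigma\|_2\leq C\|w\|_1$. Consider the quadratic polynomial map
\[
\cC\times H^2\to\cC\times L^2,\qquad(\Psi,\varsigma)\mapsto\bigl(\Psi+T_\Psi^*\varsigma,\ \cB(\Psi)\bigr).
\]
Its derivative at $(\Psi_1,0)$ is $(Y,\varsigma)\mapsto(Y+T^*\varsigma,TY)$, which has a uniformly bounded inverse by Lemma \ref{gap}. Its second derivative is uniformly bounded by (\ref{products}). The inverse function theorem therefore applies on a ball of uniform radius, and we take the preimage of $(u,0)$.
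\end{proof}

\subsection{The magnetic form}

Define
\begin{equation}\label{defs}
f=\Lambda^{-1}B,\qquad \cK(a,\psi)=(*a,-2if\psi),\qquad S(X,Y)=-L^+Q(X,Y).
\end{equation}
Since $\|B\|^2\leq\pi n$, we have $\|f\|_2\leq C$. Thus $\cK$ is a uniformly bounded skew-adjoint operator on $L^2$, and (\ref{betaintro}) says that
\[
\beta(X,Y)=\ip{\cK X}{Y},\qquad X,Y\in\cH_\Psi .
\]
This is a smooth two-form on all of $M_n$. It has type $(1,1)$ because $\cK$ commutes with $J$. For zero modes $X,Y$ we have $S(X,Y)\perp\cH_\Psi$ and $\|S(X,Y)\|_1\leq C\|X\|\,\|Y\|$.

Call a curve $\Psi(t)$ in $\cV$ \emph{horizontal} if $\xi=\dot\Psi$ lies in $\cH_\Psi$. For any smooth curve, $\dot\Psi=\xi+Gc$ with $\xi\in\cH_\Psi$ and $c=\Lambda^{-1}G^*\dot\Psi\in H^2$, and the gauge transformation $\exp(-i\int c\,dt)$ makes the curve horizontal. Along a horizontal curve $\dot L=Q(\xi,\cdot)$ and $\dot\Lambda=-2\dot B=2\re(\bar\varphi\xi_\phi)$. Lemma \ref{gap} then gives
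\begin{equation}\label{derivs}
\Bigl\|\frac{dL^+}{dt}\Bigr\|_{L^2\to H^1}+\|\dot\Lambda\|_{H^2\to L^2}+\|\dot f\|_2\leq C\|\xi\| .
\end{equation}

Given local coordinates $q^j$ and representatives $\Psi(q)$, write $\partial_j\Psi=X_j+Gc_j$ with $X_j=(a_j,\psi_j)\in\cH_\Psi$. The functions $F_{jl}=\partial_jc_l-\partial_lc_j$ do not depend on the choice of representatives. They define a closed two-form $F$ on $M_n$ with values in functions on $\Sigma$.

\begin{prop}\label{geometry}
A field of zero modes $X$ along a horizontal curve is parallel if and only if $\dot X=S(\xi,X)$. The metric $\gamma$ is complete, and its curvature tensor, $\beta$ and $\nabla\beta$ are bounded on $M_n$. Furthermore
\begin{equation}\label{betaF}
\beta=\omega-\frac12\int_\Sigma F ,
\end{equation}
so $\beta$ is closed.
\end{prop}

\begin{proof}
Let $\cD_j(a,\psi)=(\partial_ja,\partial_j\psi-ic_j\psi)$. Then
\begin{equation}\label{torsion}
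\cD_jX_l-\cD_lX_j=-GF_{jl}.
\end{equation}
So the metric connection $\Pi\cD$ is torsion free, and is the Levi-Civita connection. Differentiating $LX=0$ gives $L\cD_jX=-Q(X_j,X)$, that is, $(1-\Pi)\cD_jX=S(X_j,X)$. This proves the first statement. In particular $G^*\cD_jX_l=-\im(\bar\psi_j\psi_l)$, and (\ref{torsion}) yields
\begin{equation}\label{LambdaF}
\Lambda F_{jl}=2\im(\bar\psi_j\psi_l).
\end{equation}

The curvature of $\cD$ is multiplication of the Higgs component by $-iF$, and $S$ is the second fundamental form of the subbundle $\cH$. By the Gauss equation,
\[
\ip{\mathrm{Rm}(X,Y)Z}{U}=-\ip{iF(X,Y)Z_\phi}{U_\phi}+\ip{S(Y,Z)}{S(X,U)}-\ip{S(X,Z)}{S(Y,U)} .
\]
This is bounded, by (\ref{LambdaF}) and Lemma \ref{gap}. To bound $\nabla\beta$, differentiate $\ip{\cK X}{Y}$ with $X,Y$ parallel and use (\ref{derivs}).

A horizontal lift of a curve of finite length has finite length in $L^4$, by Lemma \ref{gap}. The $H^1$ norms defined by its points are therefore uniformly equivalent to a fixed one, so it has finite length in $\cC$ and converges in the closed set $\cV$. Hence $M_n$ is complete.

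Finally, by (\ref{LambdaF}), $\Lambda f=B$ and $\Lambda1=|\varphi|^2$,
\[
\beta_{jl}=\int a_j\wedge a_l-\int BF_{jl},\qquad
\omega_{jl}=\int a_j\wedge a_l+\frac12\int|\varphi|^2F_{jl}.
\]
Since $B+\frac12|\varphi|^2=\frac12$, this proves (\ref{betaF}).
\end{proof}

\begin{remark}
The last formula for $\beta$ says that $\beta=-\frac12\int_\Sigma\mathcal F\wedge\mathcal F$, where $\mathcal F$ is the curvature of the universal connection $A+c_jdq^j$ on $\Sigma\times M_n$. Read in this way, (\ref{betaF}) is Perutz's fibre integral formula for the K\"ahler form \cite{Per}.
\end{remark}

\section{Slow motion of Chern--Simons vortices}\label{sec:dynamics}

\subsection{The field equations}

The fields of the Lee--Lee--Min model are $u=(A,\phi)$, the temporal gauge potential $A_0$ and a real scalar $N$. Let
\[
v=\dot u-G_uA_0=(\dot A-dA_0,\ D_0\phi),\qquad D_0=\partial_t-iA_0 .
\]
In the normalization of \cite{KL}, the Lagrangian is
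\begin{gather}
\frac12\|v\|^2+\frac12\|\dot N\|^2+\kappa\int A_0B_u-\frac\kappa2\int A\wedge\dot A-\mathsf V,\label{lag}\\
\mathsf V=\frac12\int\Bigl(|D\phi|^2+B_u^2+|dN|^2+N^2|\phi|^2+\frac14(|\phi|^2-1-2\kappa N)^2\Bigr).\notag
\end{gather}
In the term $A\wedge\dot A$, the connection is measured from that of $\Psi_*$. Variation of $A_0$ gives Gauss's law,
\begin{equation}\label{gauss0}
G_u^*v=\kappa B_u ,
\end{equation}
and the other field equations are
\begin{equation}\label{EL}
\begin{aligned}
\dot v_A+d^*dA&=\im(\bar\phi D\phi)+\kappa*v_A,\\
D_0^2\phi+D^*D\phi&=-N^2\phi-\tfrac12(|\phi|^2-1-2\kappa N)\phi,\\
\ddot N+\Delta N&=-|\phi|^2N+\tfrac\kappa2(|\phi|^2-1-2\kappa N).
\end{aligned}
\end{equation}
Initial data are \emph{regular} if they satisfy (\ref{gauss0}) and $u-\Psi_*,v,N,\dot N\in H^\infty=\bigcap_lH^l$. The proof of the next lemma is given in the appendix.

\begin{lemma}\label{global}
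For every $\kappa$, regular initial data determine a solution of (\ref{gauss0}), (\ref{EL}) with $u-\Psi_*,A_0,N\in C^\infty(\R;H^\infty)$, unique up to gauge.
\end{lemma}

A Chern--Simons vortex at rest carries an electric field, so $v$ is not the right measure of its velocity. We use instead
\begin{equation}\label{yR}
y=v+G_uN,\qquad\text{together with}\qquad R=(R_1,R_2)=\cB(u)-(\kappa N,0).
\end{equation}
The self-dual solutions are those with $y=0$, $\dot N=0$ and $R=0$.

\begin{prop}\label{firstorder}
Every solution given by Lemma \ref{global} satisfies
\begin{align}
\dot y&=G_u\dot N+\bigl(\kappa*y_A,\ i(A_0+N)y_\phi\bigr)-T_u^*R,\label{eqy}\\
\ddot N&=-G_u^*y+\kappa R_1,\label{eqN}\\
\Lambda_uN&=G_u^*y-\kappa B_u,\label{gauss}
\end{align}
and $\cE=\|y\|^2+\|\dot N\|^2+\|R\|^2$ is independent of time.
\end{prop}

\begin{proof}
The Bogomol'nyi rearrangement \cite{LLM} is
\[
\mathsf V=\pi n+\tfrac12\|R\|^2+\tfrac12\|G_uN\|^2+\kappa\ip{B_u}{N}.
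\]
Equation (\ref{gauss}) is (\ref{gauss0}). Varying $N$ gives $\ddot N=\kappa R_1-\Lambda_uN-\kappa B_u$, which is (\ref{eqN}). The gradient of $\mathsf V$ with respect to $u$ is $T_u^*R+(-\kappa*dN,N^2\phi)$, so the first two equations of (\ref{EL}) are
\[
\dot v=\bigl(\kappa*y_A,\ iA_0v_\phi-N^2\phi\bigr)-T_u^*R .
\]
Add $\frac{d}{dt}(G_uN)=G_u\dot N+(0,iN\dot\phi)$, and substitute $\dot\phi=v_\phi+iA_0\phi$ and $v_\phi=y_\phi-iN\phi$. The result is (\ref{eqy}).

The middle term on the right of (\ref{eqy}) is orthogonal to $y$. By gauge invariance, $\frac12\frac d{dt}\|R\|^2=\ip{R}{T_uy}-\kappa\ip{R_1}{\dot N}$. Together with (\ref{eqy}) and (\ref{eqN}), this gives $\dot\cE=0$.
\end{proof}

\subsection{The adiabatic theorem}

By Lemma \ref{tube}, any initial data with $u(0)$ near $\cV$ can be written
\begin{equation}\label{data}
u(0)=\Psi_0+w_0,\qquad y(0)=X_0+y_0^\perp,
\end{equation}
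where $\Psi_0\in\cV$, $w_0\perp\ker T_{\Psi_0}$, $X_0\in\cH_{\Psi_0}$ and $y_0^\perp\perp\cH_{\Psi_0}$.

\begin{thm}\label{main}
There are $\eps_0,C>0$, depending only on $\Sigma$ and $n$, with the following property. Let $0<\eps\leq\eps_0$, $|\kappa|\leq\eps$ and $\eps^2\leq\eta\leq\eps$. Take regular initial data of the form (\ref{data}) with
\[
\|X_0\|\leq\eps,\qquad\|w_0\|_1+\|y_0^\perp\|+\|\dot N(0)\|\leq\eta .
\]
Let $\alpha:\R\to M_n$ solve (\ref{mg}), for the form (\ref{betaintro}), with $\alpha(0)=[\Psi_0]$ and $\dot\alpha(0)=X_0$. Then, in a suitable gauge, there is a smooth horizontal curve of vortices $\Psi(t)$, with image $q(t)$ in $M_n$, such that for all $t\in\R$
\begin{gather}
\|u-\Psi\|_1+\|y-\dot\Psi\|+\|N+\kappa f\|_1+\|\dot N\|\leq C\min\bigl\{\eps,\ \eta e^{C\eps|t|}\bigr\},\label{est1}\\
\dist\bigl(q(t),\alpha(t)\bigr)\leq C\,\frac{\eta^2}{\eps^2}\,e^{C\eps|t|}.\label{est2}
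\end{gather}
\end{thm}

Any point of $M_n$ has a representative $\Psi_0\in\Psi_*+H^\infty$, and for any $X_0\in\cH_{\Psi_0}$ the data
\begin{equation}\label{simple}
u(0)=\Psi_0,\qquad y(0)=X_0,\qquad N(0)=-\kappa f,\qquad\dot N(0)=0
\end{equation}
are regular. For these we may take $\eta=\eps^2$, and the right side of (\ref{est2}) is $C\eps^2e^{C\eps|t|}$. More generally, the error tends to zero on the time scale $1/\eps$ whenever $\eta=o(\eps)$.

\begin{proof}
We treat $t\geq0$; the argument for $t\leq0$ is the same. The symbol $O_l(\cdot)$ denotes a bound in $\|\cdot\|_l$, and $\eps_0$ is decreased when necessary.

\medskip\noindent
\emph{Step 1: the solution stays near $\cV$.}
Suppose that at some time $u=\Psi+w$, with $\Psi\in\cV$, $w\perp\ker T$ and $\|w\|_1$ less than a small constant. As an operator $H^1\to H^{-1}$, $\Lambda_u-\Lambda$ has norm $O(\|w\|_1)$. Hence (\ref{gauss}) and Lemma \ref{gap} give
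\begin{equation}\label{Nbound}
\|N\|_1\leq C(\|y\|+|\kappa|).
\end{equation}
Also $\Pi w=0$ and $G^*w=0$, so $w=L^+(Tw,0)$. Since $\cB(u)=Tw+O_0(\|w\|_1^2)$, it follows that
\begin{equation}\label{wbound}
C^{-1}\|w\|_1\leq\|R+(\kappa N,0)\|\leq C\|w\|_1 .
\end{equation}
At $t=0$ these inequalities give $\|R\|\leq C\eta$, so $\cE\leq C\eps^2$. At any later time at which they apply, they give $\|N\|_1+\|w\|_1\leq C\eps$, because $\cE$ is conserved.

By continuity, $\|w\|_1\leq C\eps$ for as long as the decomposition exists. On a bounded time interval $\Psi-\Psi_*=u-\Psi_*-w$ is then bounded in $L^4$, so the $H^1$ norms involved are uniformly equivalent to a fixed one. Lemma \ref{tube} therefore prolongs the decomposition by time steps of fixed length. Thus $\Psi(t)$ exists and is smooth for all $t$. We apply to all the fields the gauge transformation which makes $\Psi(t)$ horizontal. Equations (\ref{eqy})--(\ref{gauss}) are unaffected.

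Put $\xi=\dot\Psi$, $p=\Pi y$, $y^\perp=y-p$, and define $\delta(t)>0$ by
\begin{equation}\label{delta}
\delta^2=\eps^4+\|y^\perp\|^2+\|\dot N\|^2+\|R\|^2=\eps^4+\cE-\|p\|^2 .
\end{equation}
By (\ref{Nbound}) and (\ref{wbound}),
\begin{equation}\label{apriori}
\eps^2\leq\delta\leq C\eps,\qquad\delta(0)\leq C\eta,\qquad\|w\|_1\leq C\delta,\qquad\|y\|+\|N\|_1\leq C\eps .
\end{equation}
In particular, any error of size $O(\eps^2\delta)$ is $O(\delta^2)$.

\medskip\noindent
\emph{Step 2: the constraints.}
Let $\chi=A_0-N$ and $\zeta=\Lambda^{-1}G^*y=\Lambda^{-1}G^*y^\perp$, so that $\|\zeta\|_1\leq C\delta$. By the definition of $y$,
\begin{equation}\label{ysplit}
y=\xi+\dot w-G\chi-(0,i\chi w_\phi).
\end{equation}
Let $X_1,\dots,X_{2n}$ now denote a parallel orthonormal frame of $\cH_{\Psi(t)}$. Differentiating $\ip w{X_j}=0$ and $G^*w=0$ gives
\[
\ip{\dot w}{X_j}=-\ip{w}{S(\xi,X_j)},\qquad G^*\dot w=-\im(\bar\xi_\phi w_\phi).
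\]
Applying $\Pi$ and $\Lambda^{-1}G^*$ to (\ref{ysplit}), we find that
\[
\|\xi-p\|+\|\chi+\zeta\|_1\leq C\delta\,(\|\xi\|+\|\chi\|_1).
\]
As $\delta$ is small, this shows first that $\|\xi\|+\|\chi\|_1\leq C\eps$, and then that
\begin{equation}\label{xichi}
\xi=p+O_1(\eps\delta),\qquad\chi=-\zeta+O_1(\eps\delta).
\end{equation}
In (\ref{gauss}), replacing $u$ by $\Psi$ changes the three terms by $(\Lambda_u-\Lambda)N$, $\im(\bar w_\phi y_\phi)$ and $\kappa*dw_A$. Each is $O_{-1}(\eps\delta)$, so
\begin{equation}\label{Nexp}
N=-\kappa f+\zeta+O_1(\eps\delta).
\end{equation}

Now define
\[
\nu=\Lambda^{-1}\dot N,\qquad W=w-G\nu,
\]
so that $\|\nu\|_2+\|W\|\leq C\delta$. By (\ref{eqN}) and (\ref{derivs}),
\[
\dot\nu=\Lambda^{-1}(\ddot N-\dot\Lambda\nu)=-\zeta+O_1(\eps\delta).
\]
We have $\dot W=\dot w-G\dot\nu-(0,i\nu\xi_\phi)$ and $A_0+N=2N+\chi$. Hence (\ref{ysplit}), (\ref{xichi}) and (\ref{Nexp}) give
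\begin{equation}\label{total}
y^\perp=\dot W+O_0(\eps\delta),\qquad A_0+N=-2\kappa f-\dot\nu+O_1(\eps\delta),\qquad\|\dot\nu\|_1\leq C\delta .
\end{equation}
So, to leading order, $y^\perp$ and $A_0+N+2\kappa f$ are time derivatives of quantities of size $\delta$.

\medskip\noindent
\emph{Step 3: corrected momenta.}
Let $p_j=\ip y{X_j}$. Since $LX_j=0$, (\ref{affine}) shows that $L_uX_j=O_0(\delta)$. Therefore
\[
\ip{G_u\dot N-T_u^*R}{X_j}=O(\delta^2).
\]
By Proposition \ref{geometry} and (\ref{xichi}), $\ip y{\dot X_j}=\ip{y^\perp}{S(p,X_j)}+O(\delta^2)$. By (\ref{total}), the product of $X_j$ with the middle term of (\ref{eqy}) is
\[
\kappa\ip{\cK y}{X_j}-\ip{i\dot\nu p_\phi}{(X_j)_\phi}+O(\delta^2).
\]
Adding these, and using the skew-adjointness of $\cK$, we obtain
\begin{equation}\label{pdot}
\dot p_j=\kappa\beta(p,X_j)+\ip{y^\perp}{Y_j}-\ip{\dot\nu}{g_j}+O(\delta^2),
\end{equation}
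where
\[
Y_j=S(p,X_j)-\kappa\cK X_j,\qquad g_j=\im\bigl(\bar p_\phi(X_j)_\phi\bigr).
\]
Both $Y_j$ and $g_j$ are $O_0(\eps)$. So (\ref{pdot}) gives $\dot p_j=O(\eps^2)$. As $\dot X_j=O_1(\eps)$, we get $\dot p=O_1(\eps^2)$, and then (\ref{derivs}) gives
\begin{equation}\label{Ydot}
\|\dot Y_j\|+\|\dot g_j\|\leq C\eps^2 .
\end{equation}

Define a tangent vector $P=\sum_jP_jX_j$ at $q(t)$ by
\[
P_j=p_j-\ip{W}{Y_j}+\ip{\nu}{g_j}.
\]
Then $P=p+O(\eps\delta)$. On differentiating $P_j$, the second and third terms on the right of (\ref{pdot}) cancel up to $O(\eps^2\delta)$, by (\ref{total}) and (\ref{Ydot}). Replacing $p$ by $P$ in the first term also costs $O(\eps^2\delta)$. Since the frame is parallel, we conclude that
\begin{equation}\label{reduced}
\dot q=P+O(\eps\delta),\qquad\nabla_{d/dt}P=\kappa\,\sharp\,\iota_P\beta+O(\delta^2).
\end{equation}

\medskip\noindent
\emph{Step 4: control of $\delta$.}
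Since $\beta(P,P)=0$, (\ref{reduced}) gives $\bigl|\frac d{dt}\|P\|^2\bigr|\leq C\eps\delta^2$. Also
\[
\bigl|\,\|P\|^2-\|p\|^2\bigr|\leq C\eps^2\delta\leq\tfrac12\delta^2+C\eps^4 .
\]
By (\ref{delta}), $\delta^2+\|p\|^2$ is constant. Hence
\[
\delta(t)^2\leq C\eta^2+C\eps\int_0^t\delta(t')^2\,dt',
\]
and Gr\"onwall's inequality gives $\delta\leq C\eta e^{C\eps t}$. With (\ref{apriori}), (\ref{xichi}) and (\ref{Nexp}), this proves (\ref{est1}).

\medskip\noindent
\emph{Step 5: comparison with the magnetic geodesic.}
Let $\tau=\eps t$ and $\lambda=\kappa/\eps\in[-1,1]$, and let $\Phi_\tau$ be the magnetic geodesic flow on $TM_n$ with charge $\lambda$. It preserves speed and $M_n$ is complete, so it is defined for all $\tau$. Its linearization along a trajectory with velocity $U$ is
\[
\nabla_{d/d\tau}^2Y=-\mathrm{Rm}(Y,U)U+\lambda\,\sharp\bigl(\iota_{\nabla_{d/d\tau}Y}\beta+\iota_U\nabla_Y\beta\bigr).
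\]
By Proposition \ref{geometry}, $\|d\Phi_\tau\|\leq e^{C|\tau|}$ in the Sasaki metric, at all points where $\|U\|\leq C$.

Consider the curve $\Gamma(\tau)=(q,P/\eps)$ in $TM_n$. By (\ref{reduced}), its velocity differs from the generator of $\Phi$ by $O(\delta+\delta^2/\eps^2)=O(\delta^2/\eps^2)$. The path $\tau'\mapsto\Phi_{\tau-\tau'}(\Gamma(\tau'))$, $0\leq\tau'\leq\tau$, joins $\Phi_\tau(\Gamma(0))$ to $\Gamma(\tau)$, and its length is at most
\[
C\int_0^\tau e^{C(\tau-\tau')}\frac{\delta^2}{\eps^2}\,d\tau'\leq C\frac{\eta^2}{\eps^2}e^{C\tau}.
\]
Finally $\Gamma(0)$ and $([\Psi_0],X_0/\eps)$ lie in the same fibre, at distance at most $C\eta\leq C\eta^2/\eps^2$. Their images under $\Phi_\tau$ are thus within $C\eta^2\eps^{-2}e^{C\tau}$ of each other. Projecting to $M_n$ proves (\ref{est2}).
\end{proof}

\section{The effective magnetic field}\label{sec:field}

From now on $\Sigma=\R^2=\C$, except in Remark \ref{closed}. We denote the vortex positions by $z_1,\dots,z_n$ and the coincidence set by $\Delta_n\subset M_n$. Constants may now depend on the number of derivatives being estimated. The function $h=\log|\varphi|^2$ is the unique solution, vanishing at infinity, of Taubes's equation \cite{JT}
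\begin{equation}\label{taubes}
\Delta h=1-e^h-4\pi\sum_r\delta_{z_r}.
\end{equation}
Away from $\Delta_n$ the metric is given by Samols's formula \cite{Sam},
\begin{equation}\label{samols}
\gamma=\pi\sum_{r,s}\Bigl(\delta_{rs}+2\frac{\partial\bar b_s}{\partial z_r}\Bigr)dz_r\,d\bar z_s,\qquad
b_r=2\,\partial_z\bigl(h-\log|z-z_r|^2\bigr)\Big|_{z=z_r}.
\end{equation}

\subsection{A formula in terms of the metric}

The Euler field $\sE=\sum_r(z_r\partial/\partial z_r+\bar z_r\partial/\partial\bar z_r)$ is smooth on $M_n$, being linear in the coefficients of the polynomial $\prod_r(z-z_r)$. Rotations are generated by $Z=J\sE$. We also need the moment of inertia of the magnetic field, which is known to be a Hamiltonian for rotations \cite{MN2}:
\begin{equation}\label{mu}
\mu=\frac14\int|x|^2B=\frac\pi2\sum_r|z_r|^2-\frac12\int h .
\end{equation}
The second expression follows from (\ref{taubes}) and $B=\frac12(1-e^h)$.

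\begin{thm}\label{scaling}
On the moduli space of planar vortices, $\sE=\operatorname{grad}\mu$ and $\beta=\omega-\frac12\Lie_\sE\,\omega$.
\end{thm}

\begin{proof}
Let $\hat Z=\bigl(B(x_1dx_1+x_2dx_2),\,-izD_1\varphi\bigr)$. Using $D_2\varphi=iD_1\varphi$ and $[D_1,D_2]=-iB$, one checks that $T\hat Z=0$. An element $(a,\psi)$ of $\ker T$ moves a simple zero $z_r$ with velocity $-\psi(z_r)/D_1\varphi(z_r)$, which for $\hat Z$ is $iz_r$. Hence $\Pi\hat Z=Z$ away from $\Delta_n$, and so everywhere.

Let $Y=(a,\psi)$ be a zero mode. The second equation of (\ref{zeromode}) gives $\overline{D_1\varphi}\,\psi=\partial_{\bar z}(\bar\varphi\psi)-\frac i2|\varphi|^2\mathsf a$, and the first gives $\int\bar\varphi\psi=0$. Therefore
\begin{equation}\label{Zflat}
\gamma(Z,Y)=\re\int\bar z\bigl(B\mathsf a+i\overline{D_1\varphi}\,\psi\bigr)
=\re\int\bar z\bigl(\tfrac12\mathsf a+i\partial_{\bar z}(\bar\varphi\psi)\bigr)=\frac12\int x\cdot a .
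\end{equation}
Replacing $Y$ by $JY$, we get
\[
\gamma(\sE,Y)=\frac12\int x\cdot(*a)=\frac14\int|x|^2*da=d\mu(Y).
\]

Now $\gamma(Z,\cdot)=\iota_\sE\omega$, and the one-form component of (\ref{torsion}) is $\partial_ja_l-\partial_la_j=-dF_{jl}$. Taking the exterior derivative of (\ref{Zflat}) on $M_n$ gives
\[
(\Lie_\sE\omega)_{jl}=-\frac12\int x\cdot dF_{jl}=\int F_{jl}.
\]
The result follows from (\ref{betaF}).
\end{proof}

\begin{remark}
Since $\sE=\operatorname{grad}\mu$ is holomorphic, the equation $\beta=c\rho$ is equivalent to
\[
c\operatorname{Ric}+\operatorname{Hess}\mu=\gamma .
\]
So the Collie--Tong conjecture requires $M_n$ to be a gradient K\"ahler--Ricci soliton.
\end{remark}

\begin{remark}
Write $\prod_r(z-z_r)=z^n+w_1z^{n-1}+\dots+w_n$. The coordinate $w_j$ has weight $j$ under dilations and rotations. At $w=0$ the coordinate lines are therefore orthogonal, and $\beta=(1-j)\omega$ on the $j$th of them. Hence small oscillations of the flow (\ref{mg}) about the symmetric $n$-vortex have frequencies exactly $0,|\kappa|,2|\kappa|,\dots,(n-1)|\kappa|$, although the metric is not known explicitly.
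\end{remark}

\subsection{Comparison with Kim--Lee flow}

The Lagrangian of Kim and Lee is $\frac12\gamma(\dot\alpha,\dot\alpha)+(\cA_1+\cA_2)(\dot\alpha)$. Up to a closed form on $M_n\setminus\Delta_n$, their potentials are \cite[(61), (65), (66)]{KL}
\[
\cA_1=\frac{i\pi\kappa}2\sum_r(b_rdz_r-\bar b_rd\bar z_r),\qquad
\cA_2=\frac{i\pi\kappa}8\sum_r(H_rdz_r-\bar H_rd\bar z_r),
\]
where
\[
H_r=-b_r+\sum_{s\neq r}\Bigl((z_r-z_s)\frac{\partial b_r}{\partial z_s}+(\bar z_r-\bar z_s)\frac{\partial b_r}{\partial\bar z_s}\Bigr).
\]

\begin{cor}\label{kimlee}
On $M_n\setminus\Delta_n$ we have $d(\cA_1+2\cA_2)=-\kappa\beta$. Thus the flow of Theorem \ref{main} has Lagrangian $\frac12\gamma(\dot\alpha,\dot\alpha)+(\cA_1+2\cA_2)(\dot\alpha)$.
\end{cor}

\begin{proof}
Let $\omega_0=\frac{i\pi}2\sum_rdz_r\wedge d\bar z_r$. The form $\sum_rb_rdz_r$ is $\partial$ of a real function \cite{CM}, so (\ref{samols}) gives $d\cA_1=-\kappa(\omega-\omega_0)$. By translation invariance $H_r=-b_r-\sE b_r$, and hence $\cA_2=-\frac14\Lie_\sE\cA_1$. It follows that
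\[
d(\cA_1+2\cA_2)=-\kappa\bigl(1-\tfrac12\Lie_\sE\bigr)(\omega-\omega_0).
\]
Since $\Lie_\sE\omega_0=2\omega_0$, the right side is $-\kappa\beta$.
\end{proof}

The same calculation gives $d(\cA_1+\cA_2)=-\frac\kappa2(\beta+\omega-\omega_0)$. The flat form $\omega_0$ blows up on $\Delta_n$ in smooth coordinates for $M_n$, and this is the singularity found in \cite{AS}. It cancels only when the coefficient of $\cA_2$ is $2$. For a formal treatment of the magnetic term by localization, compare \cite[\S5.2]{GL}.

\subsection{Comparison with RMG flow}

We compare $\beta$ with $\rho$ for widely separated vortices. Divide the $n$ vortices into clusters, each of diameter at most some fixed number, on which constants may depend. Let $h_j$ solve (\ref{taubes}) for the $j$th cluster alone, and put
\[
h'=\sum_jh_j,\qquad k=h'-h,\qquad\Xi=e^{h'}-1+\sum_j(1-e^{h_j}).
\]
Both $k$ and $\Xi$ are smooth functions of $x$ and the vortex positions. For such a function, let $|\cdot|_l$ be the sum of the $H^l(\R^2)$ norms of its derivatives of order at most $l$ with respect to the positions.

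\begin{lemma}\label{cluster}
Let $l\geq2$. If the least distance $\ell$ between clusters is large enough, then $|k|_l\leq C|\Xi|_l\leq Ce^{-c\ell}$ for some $c>0$.
\end{lemma}

\begin{proof}
On expanding $e^{h'}=\prod_j(1-(1-e^{h_j}))$, one sees that each term of $\Xi$ contains at least two different factors $1-e^{h_j}$. The second inequality therefore follows from (iii). By (\ref{taubes}),
\begin{equation}\label{keq}
\Delta k+e^{h'}(1-e^{-k})=\Xi .
\end{equation}
Regard the left side as a map $H^{l+2}\to H^l$ depending on the positions. It vanishes at $k=0$, and on the unit ball its derivatives of each order, in $k$ and the positions, are uniformly bounded. Its linearization at $k=0$ is $\Delta+e^{h'}$. As $0\leq e^{h'}\leq1$ and $\int(1-e^{h'})\leq\sum_j\int(1-e^{h_j})=4\pi n$, this has a uniformly bounded inverse, by (\ref{coercive}) and elliptic regularity.

So the map has an inverse on a ball of uniform radius. The inverse sends $0$ to $0$, and has uniformly bounded derivatives in its argument and the positions. Applied to $\Xi$, it gives a solution of (\ref{keq}) obeying the first inequality. By uniqueness for (\ref{taubes}), this solution is $k$.
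\end{proof}

The space $M_2$ is the Riemannian product of a flat plane and the surface $M_2^0$ of centred pairs $z_1=-z_2=\sigma e^{i\theta}$, where $\theta$ has period $\pi$ \cite{Sam}. In particular $\rho$ restricts to the intrinsic Ricci form of $M_2^0$. Take each vortex as a cluster, and define
\[
m(\sigma)=\frac1{4\pi}\int k .
\]
By (\ref{mu}), $\mu=\pi\sigma^2+2\pi m+\text{const}$. Now $\sE=\sigma\,\partial/\partial\sigma$ on $M_2^0$, and $\gamma(\sE,\sE)=\sE\mu$ by Theorem \ref{scaling}. This determines the conformal factor of the metric:
\begin{equation}\label{M20}
\gamma=2\pi\Omega\,(d\sigma^2+\sigma^2d\theta^2),\qquad\Omega=1+\frac{m'}{\sigma}.
\end{equation}
Thus $\omega=d(\mu\,d\theta)$ on $M_2^0$. Theorem \ref{scaling} and the formula for Gauss curvature give
\begin{equation}\label{betarho}
\beta=\pi\,d\bigl[(2m-\sigma m')\,d\theta\bigr],\qquad\rho=-\frac12\,d\Bigl[\frac{\sigma\Omega'}{\Omega}\,d\theta\Bigr].
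\end{equation}
The leading term in the next proposition was found by Manton and Speight \cite{MS} by formal matching. We need a proof, and control of derivatives.

\begin{prop}\label{asymp}
There is a constant $\mathsf q>0$ such that, for each $j\geq0$,
\[
m^{(j)}(\sigma)\sim(-2)^j\frac{\mathsf q^2}{2\pi^2}\,\sigma K_1(2\sigma)\qquad\text{as }\sigma\to\infty ,
\]
where $K_1$ is the modified Bessel function. Consequently $\beta/\rho\sim-\pi\sigma$ on $M_2^0$.
\end{prop}

\begin{proof}
Let $B_0$ be the magnetic field of one vortex at the origin. From $D^*D\varphi=B_0\varphi$ one finds
\[
(\Delta+1)B_0=\varrho,\qquad\varrho:=|D\varphi|^2+2B_0^2 .
\]
By (iii), the radial function $\varrho$ and all its derivatives are $O(e^{-3|x|/2})$. Put $\mathsf q=\int e^{x_1}\varrho>0$. The convolution kernels of $(\Delta+1)^{-1}$ and $(\Delta+1)^{-2}$ are $K_0(|x|)/2\pi$ and $g(|x|)/4\pi$, where $g(t)=tK_1(t)$. It follows that $B_0$ and all its derivatives are $O(|x|^{-1/2}e^{-|x|})$, and that
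\[
\frac{d^j}{dt^j}(B_0*B_0)(t,0)=\frac1{4\pi}\int g\bigl(|(t,0)-x|\bigr)\,\partial_{x_1}^j(\varrho*\varrho)(x)\,d^2x ,
\]
where $*$ here denotes convolution. We have $g(t)\asymp(1+t)^{1/2}e^{-t}$, and $g(t)\sim(\pi t/2)^{1/2}e^{-t}$ at infinity. So the ratio $g(|(t,0)-x|)/g(t)$ is at most $C(1+|x|)^{1/2}e^{|x|}$, and tends to $e^{x_1}$ as $t\to\infty$. By dominated convergence,
\begin{equation}\label{conv}
\frac{d^j}{dt^j}(B_0*B_0)(t,0)\sim(-1)^j\frac{\mathsf q^2}{4\pi}\,g(t).
\end{equation}

For vortices at $\pm\sigma$ we have $\Xi(z)=4B_0(z-\sigma)B_0(z+\sigma)$. Let $r_\pm=|z\mp\sigma|$. In elliptic coordinates $z=\sigma\cosh(s+i\vartheta)$, the area element is $r_+r_-\,ds\,d\vartheta$, and $r_++r_-=2\sigma\cosh s$. Hence, for $\sigma\geq1$,
\[
|\Xi|_l^2\leq C\int\frac{e^{-2(r_++r_-)}}{r_+r_-}\,d^2x=2\pi C\int_0^\infty e^{-4\sigma\cosh s}\,ds\leq C'e^{-4\sigma}.
\]
By Lemma \ref{cluster}, $|k|_l\leq Ce^{-2\sigma}$ for large $\sigma$. Integrating (\ref{keq}) over the plane gives
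\[
4\pi m=4(B_0*B_0)(2\sigma,0)+\int(1-e^{h'})k+\int e^{h'}(e^{-k}-1+k).
\]
The function $1-e^{h'}$ and its $\sigma$-derivatives are bounded in $L^2\cap L^\infty$, and the last integrand vanishes to second order in $k$. So the last two integrals, and all their $\sigma$-derivatives, are $O(e^{-2\sigma})$. Since $g(2\sigma)\asymp\sigma^{1/2}e^{-2\sigma}$, they are negligible, and (\ref{conv}) gives the stated asymptotics.

By (\ref{betarho}), the coefficient of $d\sigma\wedge d\theta$ in $\beta$ is $\pi(m'-\sigma m'')\sim-4\pi\sigma m$. Since $\sigma\Omega'=m''-m'/\sigma$, the coefficient in $\rho$ is asymptotic to $-\frac12m'''\sim4m$.
\end{proof}

\begin{thm}\label{notricci}
For every $n\geq2$ and every $c\in\R$, the form $\beta-c\rho$ is nonzero on a dense open subset of $M_n$.
\end{thm}

\begin{proof}
The map $\cB$ is polynomial and the gauge action is analytic. By the analytic implicit function theorem, the slices $\{\Psi+w\in\cV:G^*w=0\}$ form a real analytic atlas, in which $\Pi$ and $f$, and hence $\gamma$, $\rho$ and $\beta$, are analytic. As $M_n$ is connected, it is enough to show that $\beta-c\rho$ does not vanish identically. For $n=2$ this follows from Proposition \ref{asymp}.

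For $n\geq3$, fix $z_1\neq z_2$, place $z_r$ at $r\ell$ for $r\geq3$, and let $\ell\to\infty$. Apply Lemma \ref{cluster}, with $l$ large, to the clusters $\{z_1,z_2\},\{z_3\},\dots,\{z_n\}$. If $z_r$ belongs to the $j$th cluster, then $b_r$ differs from its value for that cluster alone by $2\partial_z(\sum_{j'\neq j}h_{j'}-k)(z_r)$. This difference, with its derivatives up to third order in the positions, is exponentially small in $\ell$. By (\ref{samols}), the metric coefficients and their first two derivatives are exponentially close to those of the product $M_2\times(\C,\pi|dz|^2)^{n-2}$.

The coefficients of $\sE$ are $O(\ell)$, so Theorem \ref{scaling} shows that the coefficients of $\beta$, as well as those of $\rho$, converge to their values on this product. The flat factors contribute to neither form. Hence $\beta=c\rho$ on $M_n$ would imply $\beta=c\rho$ on $M_2\setminus\Delta_2$, which is false.
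\end{proof}

\begin{cor}[The Collie--Tong conjecture is false]\label{CTfalse}
Let $n\geq2$ and $c\in\R$. For $([\Psi_0],X)$ in a dense open subset of $TM_n$, the following holds. Let $q_\kappa(t)$ be the vortex trajectory of the solution with data (\ref{simple}) and $X_0=\kappa X$. Let $\tilde\alpha_\kappa$ be the RMG curve with the same initial position and velocity, defined by (\ref{mg}) with $c\rho$ in place of $\beta$. Then, for all sufficiently small $\tau>0$,
\[
\lim_{\kappa\to0^+}\dist\bigl(q_\kappa(\tau/\kappa),\ \tilde\alpha_\kappa(\tau/\kappa)\bigr)>0 .
\]
\end{cor}

\begin{proof}
By Theorem \ref{notricci}, the condition $\iota_X(\beta-c\rho)\neq0$ defines a dense open set. Apply Theorem \ref{main} with $\eps=\kappa\max\{1,\|X\|\}$ and $\eta=\eps^2$. It shows that $q_\kappa(\tau/\kappa)$ converges to the unit charge magnetic geodesic of $\beta$ with initial velocity $X$. On the other hand, $\tilde\alpha_\kappa(\tau/\kappa)$ is the unit charge magnetic geodesic of $c\rho$ with that initial velocity. The two curves have different initial accelerations.
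\end{proof}

\begin{remark}
The Ricci form does predict the correct total flux. Comparing (\ref{M20}) with (\ref{samols}) gives $m=z_1b_1$, and the known behaviour at coincidence \cite{Sam} is $m\to1$, $\sigma m'\to0$, $\sigma\Omega'/\Omega\to2$. By (\ref{betarho}), the integrals of $\beta$ and $\rho$ over $M_2^0$ are $-2\pi^2$ and $\pi$. Their ratio agrees, up to the sign convention for $\kappa$, with the charge $2\pi\kappa$ proposed by Collie and Tong. This explains why their check against the fractional statistics of vortices \cite[\S4.1]{CT} succeeds.
\end{remark}

\begin{remark}\label{closed}
On a closed surface of genus $\mathsf g\geq2$ the two forms differ already in cohomology. Let $\mathsf x\in H^2(M_n)$ be dual to the set of divisors containing a given point, and let $\Theta$ be the pullback of the theta class of the Jacobian. Then $[F]=2\pi\mathsf x$ at each point of $\Sigma$, and $[\omega]=\pi\operatorname{Area}(\Sigma)\,\mathsf x+4\pi^2(\Theta-n\mathsf x)$ \cite{MN1,Per}. By (\ref{betaF}) and \cite{Mac},
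\[
[\beta]=-4\pi^2(n\mathsf x-\Theta),\qquad[\rho]=2\pi\bigl((n+1-\mathsf g)\mathsf x-\Theta\bigr).
\]
For $n\geq2$ the classes $\mathsf x$ and $\Theta$ are independent, so $\beta$ is not a constant multiple of $\rho$ for any metric on $\Sigma$.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

Slow Chern--Simons vortices do follow a globally defined magnetic geodesic flow on $M_n$. Its magnetic field is a fibre integral of the square of the universal curvature, and on the plane it is obtained from the K\"ahler form by the linear operation (\ref{scaleintro}). For two or more planar vortices it agrees with neither the Collie--Tong field nor the published Kim--Lee field.

Some questions remain. The derivation in \cite{CT} argues that the nonzero fermion modes make no contribution. We expect that $\beta+2\pi\rho$ on the plane is $i\partial\bar\partial$ of a multiple of the logarithm of a regularized ratio of determinants, those of the operators $\Lambda$ and $T_2T_2^*$ in Lemma \ref{gap}. This would attribute the discrepancy to those modes, but we have not proved it. Does Theorem \ref{main} extend to the nonabelian vortices considered in \cite{CT}? Does it extend to the hyperbolic plane, where the explicit two-vortex metric of \cite{AS} is available, and can $\beta$ be found there in closed form? Finally, the reduced flow has orbits in which the vortices stay together forever. How long do such states survive in the field theory, where they can radiate?

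\subsection*{Appendix: proof of Lemma \ref{global}}

We use Moncrief's method of covariant energy estimates \cite{Mon}; for the Cauchy problem in this model see also \cite{CC}. A proof is included because we need vortex boundary conditions and curved $\Sigma$. Constants here may depend on $\kappa$, the data and the length of the time interval.

Write $u=\Psi_*+(a,\psi)$ and $\mathsf G=\dot A_0+d^*a$. Add $d\mathsf G$ to the left side of the first equation of (\ref{EL}), and $-\dot{\mathsf G}$ to the left side of (\ref{gauss0}). The result is a system of wave equations for $U=(A_0,a,\psi,N)$. Its lower order terms are polynomial in $U$ and affine in the first derivatives of $U$. Their coefficients are bounded with all derivatives, and the source terms lie in $H^\infty$. The usual contraction argument and product estimates give a unique local solution in $H^\infty$, which continues for as long as $(U,\dot U)$ is bounded in $H^2\times H^1$.

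Choose $A_0(0)=0$ and $\dot A_0(0)=-d^*a(0)$. Then $\mathsf G(0)=0$, and $\dot{\mathsf G}(0)=0$ by Gauss's law. The equation for $\phi$ implies that the current $\mathsf j_\mu=\im(\bar\phi D_\mu\phi)$, $\mu=0,1,2$, is conserved, and this gives $\ddot{\mathsf G}+\Delta\mathsf G=0$. So $\mathsf G=0$, and we have solved the original equations. Any solution can be put in this gauge by solving a linear wave equation, which proves uniqueness.

It remains to bound $(U,\dot U)$ on a bounded time interval. The energy $\frac12\|v\|^2+\frac12\|\dot N\|^2+\mathsf V$ is conserved. Hence
\[
\cU=(\mathsf F_{\mu\nu},\ D_\mu\phi,\ \partial_\mu N)
\]
is bounded in $L^2$, where $\mathsf F$ is the spacetime field strength. Integrating $\dot N$ bounds $N$ in $H^1$. The energy then bounds $|\phi|^2-1$ in $L^2$, and Kato's inequality bounds $|\phi|-1$ in $H^1$. So $N$ and $|\phi|-1$ are bounded in $L^p$ for $2\leq p<\infty$.

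Let $\mathbf D$ be the spacetime covariant derivative and $\Box$ the associated wave operator. Differentiate the field equations and commute derivatives. Using $d\mathsf F=0$, and eliminating the divergence of $\mathsf F$ by means of its field equation, one obtains
\[
|\Box\,\cU|\leq C\bigl(|\cU|^2+(1+|\phi|^2+N^2)|\cU|+|\mathbf D\cU|\bigr).
\]
Put $e=\|\cU\|^2+\|\mathbf D\cU\|^2$. The Kato and Ladyzhenskaya inequalities give $\|\cU\|_{L^4}^2\leq C\|\cU\|e^{1/2}\leq Ce^{1/2}$, and also $\|\cU\|_{L^4}\leq Ce^{1/2}$. Thus $\|\Box\,\cU\|\leq Ce^{1/2}$. In the energy identity for $\Box$, the commutator of time and space derivatives contributes at most $C\int|\cU|^2|\mathbf D\cU|\leq Ce$. Therefore $|\dot e|\leq Ce$, and $e$ is bounded.

It follows that $\cU$ is bounded in $L^4$, $\phi$ in $L^\infty$, $\mathsf j$ and $\mathsf F$ in $H^1$, and $(N,\dot N)$ in $H^2\times H^1$. Now $A_0$ and $a$ solve linear wave equations whose sources are linear in $\mathsf j$ and $\mathsf F$, apart from a fixed $H^\infty$ term. So they and their time derivatives are bounded in $H^2\times H^1$. Integrating $\dot\psi=D_0\phi+iA_0\phi$ bounds $\psi$ in $L^2$. Finally, this identity and $D_*\phi=D\phi+ia\phi$, where $D_*$ is the connection of $\Psi_*$, convert the bound on $e$ into a bound for $(\psi,\dot\psi)$ in $H^2\times H^1$. The solution is therefore global. \hfill$\Box$

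\begin{thebibliography}{99}
\small

\bibitem{AS} L.S. Alqahtani and J.M. Speight, Ricci magnetic geodesic motion of vortices and lumps, \emph{J. Geom. Phys.} \textbf{98} (2015) 556--574; arXiv:1410.4698.

\bibitem{Bra} S.B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, \emph{Commun. Math. Phys.} \textbf{135} (1990) 1--17.

\bibitem{CC} D. Chae and M. Chae, The global existence in the Cauchy problem of the Maxwell--Chern--Simons--Higgs system, \emph{J. Math. Phys.} \textbf{43} (2002) 5470--5482.

\bibitem{CM} H.-Y. Chen and N.S. Manton, The K\"ahler potential of abelian Higgs vortices, \emph{J. Math. Phys.} \textbf{46} (2005) 052305.

\bibitem{CT} B. Collie and D. Tong, The dynamics of Chern--Simons vortices, \emph{Phys. Rev. D} \textbf{78} (2008) 065013; arXiv:0805.0602.

\bibitem{DS} S. Demoulini and D. Stuart, Adiabatic limit and the slow motion of vortices in a Chern--Simons--Schr\"odinger system, \emph{Commun. Math. Phys.} \textbf{290} (2009) 597--632.

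\bibitem{FS} S.P. Flood and J.M. Speight, Chern--Simons deformation of vortices on compact domains, \emph{J. Geom. Phys.} \textbf{133} (2018) 153--167.

\bibitem{GL} R. Garc\'{\i}a Lara, \emph{Geometric models of soliton vortex dynamics}, PhD thesis, University of Leeds; arXiv:2105.00597.

\bibitem{GJ} A. Geevechi and R.L. Jerrard, Adiabatic approximation of Abelian Higgs models, arXiv:2512.12525.

\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, Boston, 1980.

\bibitem{KL} Y. Kim and K. Lee, First and second order vortex dynamics, \emph{Phys. Rev. D} \textbf{66} (2002) 045016; arXiv:hep-th/0204111.

\bibitem{KS} S. Krusch and J.M. Speight, Exact moduli space metrics for hyperbolic vortex polygons, \emph{J. Math. Phys.} \textbf{51} (2010) 022304; arXiv:0906.2007.

\bibitem{LLM} C. Lee, K. Lee and H. Min, Self-dual Maxwell Chern--Simons solitons, \emph{Phys. Lett. B} \textbf{252} (1990) 79--83.

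\bibitem{Mac} I.G. Macdonald, Symmetric products of an algebraic curve, \emph{Topology} \textbf{1} (1962) 319--343.

\bibitem{Man} N.S. Manton, A remark on the scattering of BPS monopoles, \emph{Phys. Lett. B} \textbf{110} (1982) 54--56.

\bibitem{MN1} N.S. Manton and S.M. Nasir, Volume of vortex moduli spaces, \emph{Commun. Math. Phys.} \textbf{199} (1999) 591--604.

\bibitem{MN2} N.S. Manton and S.M. Nasir, Conservation laws in a first-order dynamical system of vortices, \emph{Nonlinearity} \textbf{12} (1999) 851--865.

\bibitem{MS} N.S. Manton and J.M. Speight, Asymptotic interactions of critically coupled vortices, \emph{Commun. Math. Phys.} \textbf{236} (2003) 535--555.

\bibitem{Mon} V. Moncrief, Global existence of Maxwell--Klein--Gordon fields in $(2+1)$-dimensional spacetime, \emph{J. Math. Phys.} \textbf{21} (1980) 2291--2296.

\bibitem{Pal} R.V. Palvelev, Justification of the adiabatic principle in the Abelian Higgs model, \emph{Trans. Moscow Math. Soc.} (2011) 219--244.

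\bibitem{Per} T. Perutz, Symplectic fibrations and the abelian vortex equations, \emph{Commun. Math. Phys.} \textbf{278} (2008) 289--306.

\bibitem{RU} H. Rubin and P. Ungar, Motion under a strong constraining force, \emph{Commun. Pure Appl. Math.} \textbf{10} (1957) 65--87.

\bibitem{Sam} T.M. Samols, Vortex scattering, \emph{Commun. Math. Phys.} \textbf{145} (1992) 149--179.

\bibitem{Str} R.J. Strilka, Moduli-space dynamics and the interaction Lagrangian of self-dual Chern--Simons--Higgs vortices, arXiv:2612.20873.

\bibitem{Stu} D. Stuart, Dynamics of abelian Higgs vortices in the near Bogomolny regime, \emph{Commun. Math. Phys.} \textbf{159} (1994) 51--91.

\end{thebibliography}

\end{document}
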